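\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\h}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\rr}{\mathbf r}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Correlations of the Riemann Zeta Function with Moving Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann Hypothesis (RH), Chandee bounded the shifted moments of $\zeta(s)$ up to a factor $(\log T)^\epsilon$, and Curran later found their exact order. In both works the shifts are constant. Assuming RH, we allow the shifts to vary with $t$. We bound $\int\prod_j|\zeta(\h+i\gamma_j(t))|^{2k_j}dt$, without loss of $\epsilon$, uniformly over smooth curves such as $\gamma_j(t)=a_jt+\alpha_j$ with arbitrary real $a_j\ge1$, or polynomials of any degree. We prove a matching lower bound when the speeds are comparable, and upper bounds for polynomials evaluated at integers and at primes. The new ingredient is a count of off-diagonal terms by methods of transcendence theory.
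\end{abstract}

\maketitle

\section{Introduction}
The size of the Riemann zeta function on the critical line is measured by its moments
$$M_k(T)=\int_T^{2T}|\zeta(\h+it)|^{2k}\,dt .$$
Keating and Snaith \cite{KS} predicted that $M_k(T)\sim c_kT(\log T)^{k^2}$ with an explicit $c_k$. Lower bounds of this order hold for all $k>0$ (see \cite{HS}), and upper bounds hold for $k\le2$ \cite{HRS}. Under RH, Soundararajan \cite{So} obtained the upper bound for all $k$ up to a factor $(\log T)^\epsilon$, which Harper \cite{Ha} removed.

Chandee \cite{Ch} studied the shifted moments, which we write as
$$M_{\bf k}(T,\vec\alpha)=\int_T^{2T}\prod_{j=1}^m|\zeta(\h+it+i\alpha_j)|^{2k_j}\,dt,\qquad k_1,\dots,k_m>0.$$
Her main theorem says that under RH, for $\alpha_j=O(\log T)$ with bounded differences,
$$M_{\bf k}(T,\vec\alpha)\ll T(\log T)^{k_1^2+\dots+k_m^2+\epsilon}\prod_{j<j'}\min\Big\{\frac1{|\alpha_j-\alpha_{j'}|},\log T\Big\}^{2k_jk_{j'}}.$$
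Ng, Shen and Wong \cite{NSW} removed the $\epsilon$ for two equal exponents. Curran \cite{Cu1,Cu2} then proved under RH that, for $|\alpha_j|\le T/2$,
\begin{equation}\label{curran}
M_{\bf k}(T,\vec\alpha)\asymp T\prod_{j,j'}Z(\alpha_j-\alpha_{j'})^{k_jk_{j'}},\qquad Z(v):=\Big|\zeta\Big(1+\frac1{\log T}+iv\Big)\Big|.
\end{equation}
The product is over all ordered pairs, and the pairs $j=j'$ supply the factor $(\log T)^{k_1^2+\dots+k_m^2}$. Durkan, Karak and Mahatab \cite{DKM} have extended \eqref{curran} to Dedekind zeta functions.

In these results the $m$ points move up the critical line at fixed distances from each other. We remove this restriction, replacing $t+\alpha_j$ by a function $\gamma_j(t)$. Fix $0<\eta\le\h$ and an integer $D\ge2$. Let $I$ be a compact interval of length at least $T^\eta$, and let $\gamma_1,\dots,\gamma_m\in C^D(I)$ be real functions with
\begin{equation}\label{hyp}
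T^\eta\le|\gamma_j(t)|\le T^{1/\eta},\qquad \gamma_j'(t)\ge1,\qquad|\gamma_j^{(D)}(t)|\le T^{-\eta}\qquad(t\in I).
\end{equation}
Put
$$F(t)=\prod_{j=1}^m|\zeta(\h+i\gamma_j(t))|^{2k_j},\qquad \mathcal Z(t)=\prod_{j,j'}Z\big(\gamma_j(t)-\gamma_{j'}(t)\big)^{k_jk_{j'}}.$$

\begin{thm}\label{upper}
Assume RH. Let ${\bf k}=(k_1,\dots,k_m)$ have positive real entries. For large $T$, uniformly in $I$ and in all functions satisfying \eqref{hyp},
$$\int_IF(t)\,dt\ll_{{\bf k},\eta,D}\int_I\mathcal Z(t)\,dt .$$
\end{thm}

The case $I=[T,2T]$, $\gamma_j(t)=t+\alpha_j$ is the upper bound in \eqref{curran}. The theorem also covers dilations $a_jt+\alpha_j$, with no Diophantine condition on the $a_j$, as well as polynomials, powers $t^c$ with $c\ge1$, and $t\log t$, in any combination. The last condition in \eqref{hyp} cannot simply be dropped, since a curve could then hurry past all but the largest values of $\zeta$.

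As in \cite{So,Ha,HRS,Cu1}, RH reduces the problem to mean values of short Dirichlet polynomials. For constant shifts only the diagonal terms survive. This fails for moving shifts. If $\gamma_j(t)=a_jt$, the frequencies are
$$a_1\log r_1+\dots+a_m\log r_m,\qquad r_j\in\Q_{>0},$$
and they can vanish off the diagonal, as when $a_2/a_1=\log3/\log2$. Such terms have the same order as the main term, so we count them. A vector $(r_j)$ of height $X$ has weight about $X^{-1/2}$. After the points that move together have been grouped, Proposition \ref{count} shows that only $O(X^{1/3+\epsilon})$ vectors of height at most $X$ have a very small frequency.

The count combines the determinant method of Bombieri and Pila \cite{BP} with Philippon's zero estimate \cite{Ph}, on the pattern of the transcendence proofs in \cite{Wa}. Habegger \cite{Hab} has general results on rational points near transcendental sets. For dilations to the right of the critical line, Pa\'nkowski \cite{Pa} controlled exact relations by the six exponentials theorem, and \cite{Na} is a recent study of general shifts in that region. On the critical line, Pliego \cite{Pl} has evaluated certain low moments with dilations.

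Theorem \ref{upper} is sharp whenever the speeds are comparable.

\begin{thm}\label{lower}
In the situation of Theorem \ref{upper}, suppose also that $\gamma_j'(t)\le1/\eta$ on $I$ for all $j$. Then
$$\int_IF(t)\,dt\gg_{{\bf k},\eta,D}\int_I\mathcal Z(t)\,dt .$$
\end{thm}

The same count applies to discrete averages. For the second moment on an arithmetic progression, the role of off-diagonal terms was analysed by Li and Radziwi\l\l{} \cite{LR}.

\begin{thm}\label{discrete}
Assume RH. Fix real polynomials $f_1,\dots,f_m$ with positive leading coefficients and $f_j(0)=0$. Let $\gamma_j=f_j+\alpha_j$, where the real numbers $\alpha_j$ are such that $T^\eta\le|\gamma_j|\le T^{1/\eta}$ on $[T,2T]$. Then for large $T$,
$$\frac1T\sum_{T<n\le2T}F(n)+\frac{\log T}T\sum_{T<p\le2T}F(p)\ll\prod_{j,j':\,f_j=f_{j'}}Z(\alpha_j-\alpha_{j'})^{k_jk_{j'}},$$
where $p$ runs over primes and the constant depends only on ${\bf k}$, $\eta$ and the $f_j$.
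\end{thm}

For example, under RH, for every $k>0$,
$$\sum_{T<n\le2T}|\zeta(\h+in^2)|^{2k}\ll T(\log T)^{k^2},\qquad\sum_{T<p\le2T}|\zeta(\h+ip)|^{2k}\ll T(\log T)^{k^2-1}.$$

Consider finally the case $m=2$. It is classical that a fixed positive power of $Z(v)$ has mean $\asymp1$ on $[V,2V]$ for $V\ge1$. So Theorems \ref{upper} and \ref{lower} give, uniformly for $1<a\le2$,
$$\int_T^{2T}|\zeta(\h+it)\zeta(\h+iat)|^{2k}dt\asymp T(\log T)^{2k^2}\min\Big\{1+\frac1{(a-1)T},\log T\Big\}^{2k^2}.$$
Thus the two values are fully correlated for $a-1\le1/(T\log T)$. For every $a\ge1+1/T$, whatever its arithmetic nature, their joint moment has the order predicted by independence.

We do not obtain asymptotic formulas, and we prove no lower bound for unbounded ratios of speeds or for the sums in Theorem \ref{discrete}.

\section{Mean Values for Moving Shifts}
For $\rr=(r_1,\dots,r_d)\in\Q_{>0}^d$, let $v_p(\rr)\in\Z^d$ be the vector of $p$-adic valuations and let $\log\rr=(\log r_c)_c$. The height
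$$H(\rr)=\prod_pp^{\|v_p(\rr)\|_1}$$
is the product of all the numerators and denominators. There are $O(X^{1+\epsilon})$ vectors of height at most $X$. Call $v\in\Z^d$ \emph{short} if $\|v\|_1$ is $1$ or $2$. The following proposition is proved in the Appendix.

\begin{prop}\label{count}
Given $d$, $B\ge1$ and $\epsilon>0$, there is a constant $C$ with the following property. Let $L_1,L_2,\dots$ be finitely many linear forms on $\R^d$ with $\max_n|L_n(v)|\ge1/B$ for every short $v$. Let $X\ge2$. Call $\rr$ \emph{resonant} if $H(\rr)\le X$ and each $L_n(\log\rr)$ is within $X^{-C}$ of a rational number with denominator at most $X^B$ and absolute value at most $B\log X$. Then there are $O_{d,B,\epsilon}(X^{1/3+\epsilon})$ resonant vectors.
\end{prop}

The form $x_1+2x_2$ and the vectors $(n^2,1/n)$ show that $1/3$ is best possible.

Let $\phi=(\phi_1,\dots,\phi_d)$ be a random vector in $\R^d$, and write $\rr^{-i\phi}=\prod_cr_c^{-i\phi_c}$. We call $\phi$ \emph{admissible}, with constants $0<\theta\le1$ and $B_0$, if
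\begin{equation}\label{adm}
\sum_{H(\rr)\le X}|\E\,\rr^{-i\phi}|\le B_0X^{2/5}\qquad(2\le X\le T^\theta).
\end{equation}
The vectors with $|\E\,\rr^{-i\phi}|<1/X$ contribute $O(X^\epsilon)$. So \eqref{adm} follows from Proposition \ref{count}, with $\epsilon=1/15$, as soon as all the remaining vectors are resonant.

For a real polynomial $g$, let $\|g\|$ be the largest absolute value of a coefficient other than the constant term. If $\deg g\le D$, then \cite[Theorem 7.3]{Va}
\begin{equation}\label{vdc}
\int_0^1e^{ig(u)}du\ll_D\|g\|^{-1/D}.
\end{equation}

\begin{lemma}\label{arcs}
Let $\theta_0>0$, and let $\phi_1,\dots,\phi_d$ be real polynomials of degree at most $D$ with $\|\sum_cv_c\phi_c\|\ge T^{\theta_0}$ for all short $v$. Let $u$ be uniform on $[0,1]$. For large $T$, the vector $\phi(u)$ is admissible, with constants depending only on $d,D,\theta_0$.
\end{lemma}
\begin{proof}
For $1\le n\le D$ let $L_n(x)$ be the coefficient of $u^n$ in $T^{-\theta_0}\sum_cx_c\phi_c(u)$. Proposition \ref{count} applies with $B=1$. If $|\E\,\rr^{-i\phi}|\ge1/X$, then $L_n(\log\rr)\ll X^DT^{-\theta_0}$ by \eqref{vdc}. For $X\le T^{\theta_0/(C+D+1)}$, every $L_n(\log\rr)$ is therefore within $X^{-C}$ of $0$.
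\end{proof}

Admissibility replaces the usual mean value theorem. For a formal series $G=\sum_{\nn\in\mathbb N^d}g(\nn)\nn^{-i\phi}$, put $\|G\|_2^2=\sum|g(\nn)|^2$, and let $\widetilde G$ be the series with coefficients $|g(\nn)|$. The \emph{length} of $G$ is the largest $n_1\cdots n_d$ that occurs. We write $G\prec G'$ if each $|g(\nn)|$ is at most the corresponding coefficient of $G'$. A \emph{prime sum} is a series $\sum_c\sum_nA_c(n)n^{-i\phi_c}$ in which $n$ runs over prime powers up to $T$.

\begin{lemma}\label{mv}
Let $\phi$ be admissible and $z\ge1$. Let $A$ be a prime sum with $0\le A_c(n)\le\Gamma n^{-1/2}$ which involves only powers of primes $p>z$. Put $V=\sum_{c,p}A_c(p)^2$. Then $\|e^A\|_2^2\ll e^V$, and every $G\prec e^A$ of length at most $T^{\theta/2}$ satisfies
$$\E|G|^2=\|G\|_2^2+O(z^{-1/20}e^V)\ll e^V.$$
The constants depend only on $d$, $\Gamma$ and $B_0$.
\end{lemma}
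\begin{proof}
Fix $c$ and $p$, and write $\exp(\sum_{a\ge1}A_c(p^a)w^a)=\sum_{a\ge0}\lambda_aw^a$. Taking $w=p^{19/40}$ shows that $\lambda_a\ll p^{-19a/40}$. Hence
$$\sum_a\lambda_a^2=1+A_c(p)^2+O(p^{-19/10}),\qquad\sum_a\lambda_a\lambda_{a+v}\ll p^{-19v/40}\quad(v\ge1).$$
Multiplying over $c$ and $p$ gives $\|e^A\|_2^2\ll e^V$. With the divisor bound, it also gives
$$\sum_{\nn/\nn'=\rr}|g(\nn)g(\nn')|\ll e^VH(\rr)^{-9/20}.$$
Now expand $\E|G|^2$ and group the terms by $\rr=\nn/\nn'$. The terms with $\nn=\nn'$ give $\|G\|_2^2$. All the others have $z<H(\rr)\le T^\theta$, so \eqref{adm} and partial summation complete the proof.
\end{proof}

\section{Proof of Theorem \ref{upper}}
We first relate $\zeta$ to prime sums. Let $\delta=1/\log x$ and $\Lambda_x(n)=\Lambda(n)\min\{1,\delta\log(x^2/n)\}$, and put
$$S_x(t)=\sum_{2\le n<x^2}\frac{\Lambda_x(n)}{n^{1/2+\delta+it}\log n},\qquad S_x^*(t)=\delta\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{1/2+\delta+it}},$$
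$$E_x(t)=|S^*_x(t)|+\delta\log|t|.$$
Under RH, Selberg's formula \cite[\S14.21]{Ti} states that for $4\le x\le|t|$ and $\sigma\ge\h+\delta$,
\begin{equation}\label{selberg}
\frac{\zeta'}{\zeta}(\sigma+it)=-\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}}+O\big(\delta^{-1}x^{1/2-\sigma}E_x(t)\big).
\end{equation}

\begin{lemma}\label{local}
Assume RH, let $4\le x\le|t|$, and put $\Delta(t')=\log|\zeta(\h+it')|-\re S_x(t)$. Then $\Delta(t')\le O(E_x(t))$ for $|t'-t|\le\delta$, and
$$\int_{t-\delta}^{t+\delta}|\Delta(t')|\,dt'\ll\delta E_x(t).$$
\end{lemma}
\begin{proof}
Write $s=\h+\delta+it$, $s'=\h+it'$ and $E=E_x(t)$. Integrating \eqref{selberg} over $\sigma$ gives $\log|\zeta(s)|=\re S_x(t)+O(E)$. By \eqref{selberg} and Stirling's formula, Riemann's function $\xi$ satisfies $\delta\,\xi'(s)/\xi(s)\ll E$. Taking real parts gives
\begin{equation}\label{zeros}
\sum_\rho\frac{\delta^2}{|s-\rho|^2}\ll E.
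\end{equation}
Put $w_\rho=(s'-s)/(s-\rho)$. By Hadamard's product,
$$\log\Big|\frac{\xi(s')}{\xi(s)}\Big|=\re\Big((s'-s)\frac{\xi'}{\xi}(s)\Big)+\sum_\rho\big(\log|1+w_\rho|-\re w_\rho\big).$$
By Stirling's formula again, $\Delta(t')$ equals the last sum up to $O(E)$. Each summand is at most $|w_\rho|^2/2\le\delta^2/|s-\rho|^2$. If $|s-\rho|\ge3\delta$, its absolute value is $O(\delta^2/|s-\rho|^2)$. Otherwise $|s-\rho|\asymp\delta$ and $|1+w_\rho|=|s'-\rho|/|s-\rho|$, so its absolute value has integral $O(\delta)$ over $t'$. Both claims now follow from \eqref{zeros}.
\end{proof}

We next work in a general setting. Let $\phi$ be admissible, with $d\le m$. Suppose that each $j$ is assigned a class $c(j)\in\{1,\dots,d\}$ and a real constant $\alpha_j$, and that always
\begin{equation}\label{setting}
t_j:=\phi_{c(j)}+\alpha_j\quad\text{satisfies}\quad T^{\eta/2}\le|t_j|\le T^{2/\eta}.
\end{equation}
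Let $z\ge1$ be a constant, to be fixed in \S4. Implied constants may depend on ${\bf k},\eta,\theta,B_0$ and $z$. Put
$$a_c(n)=\frac{\Lambda(n)}{\sqrt n\log n}\sum_{j:\,c(j)=c}k_jn^{-i\alpha_j},\qquad W=\sum_c\sum_{p\le T}|a_c(p)|^2.$$
The Euler product and Mertens' estimates give $\sum_{p\le T}\cos(v\log p)/p=\log Z(v)+O(1)$ for all real $v$. Therefore
\begin{equation}\label{W}
e^W\asymp\prod_{c(j)=c(j')}Z(\alpha_j-\alpha_{j'})^{k_jk_{j'}}.
\end{equation}

For integers $\ell\ge\ell_0:=\lceil80/\theta+2/\eta\rceil$, let $x_\ell=\max\{4,T^{1/\ell}\}$ and $y_\ell=T^{1/\ell^3}$, and define
\begin{gather*}
P_\ell=\sum_c\sum_{\substack{y_{\ell+1}<n\le y_\ell\\ p\mid n\Rightarrow p>z}}a_c(n)n^{-i\phi_c},\qquad N_\ell=\prod_{\nu\ge\ell}\ \sum_{0\le a\le10\nu}\frac{P_\nu^a}{a!},\\
R_\ell=\sum_jk_jS_{x_\ell}(t_j)-\sum_c\sum_{2\le n\le y_\ell}a_c(n)n^{-i\phi_c}.
\end{gather*}
Only finitely many $P_\nu$ are nonzero, and $N_\ell$ has length at most $T^{20/\ell}\le T^{\theta/4}$.

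Call $\ell$ \emph{bad} if one of $P_\ell$, $R_\ell$, $S^*_{x_\ell}(t_1),\dots,S^*_{x_\ell}(t_m)$ exceeds $\ell$ in absolute value. Each of these is a prime sum of length at most $x_\ell^2$, with coefficients
\begin{equation}\label{coef}
b_c(n)\ll n^{-1/2}\min\{1,\ell^3\log n/\log T\}.
\end{equation}
For $R_\ell$ and $n\le y_\ell$, this holds because $1-n^{-\delta}\le\delta\log n$. If $\ell>\log T$, all these sums are $O(1)$, so $\ell$ is not bad.

For $|w|\le\nu$ we have $|e^w-\sum_{a\le10\nu}w^a/a!|\le e^{-10\nu}e^{e\nu}\le e^{-6\nu}|e^w|$. The terms omitted from the $P_\nu$, with $p\le z$, total $O(1)$. So if no $\nu\ge\ell$ is bad, then
\begin{equation}\label{good}
E_{x_\ell}(t_j)\ll\ell\quad\text{and}\quad\exp\Big(2\re\sum_jk_jS_{x_\ell}(t_j)\Big)=e^{O(\ell)}|N_\ell|^2.
\end{equation}

\begin{lemma}\label{tail}
For every fixed $C>0$, uniformly for $\ell,\nu\ge\ell_0$,
$$\E|N_\ell|^2\ll e^W,\qquad\E\big[|N_\ell|^2\,\mathbf 1_{\nu\text{ is bad}}\big]\ll_Ce^{W-C\nu}.$$
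\end{lemma}
\begin{proof}
Let $P=\sum_{\nu'\ge\ell}P_{\nu'}$. Since $N_\ell\prec e^{\widetilde P}$, the first bound follows from Lemma \ref{mv}.

For the second we may assume $\nu\le\log T$, so that $x_\nu\le T^{2/\nu}$. Let $Q$ be one of the $m+2$ sums tested at level $\nu$, and let $r=\lfloor\theta\nu/20\rfloor$. Then $N_\ell Q^r$ has length at most $T^{\theta/2}$, and for any $\kappa\ge1$,
$$N_\ell Q^r\prec r!\,\kappa^{-r}\exp(\widetilde P+\kappa\widetilde Q).$$
Apply Lemma \ref{mv} to $A=\widetilde P+\kappa\widetilde Q$, with $1$ in place of $z$. By \eqref{coef} and Mertens' estimates, $V\le W+O_\kappa(\log\nu)$. As $r!\le\nu^r$, we obtain
$$\E\big[|N_\ell|^2\,\mathbf 1_{|Q|>\nu}\big]\le\nu^{-2r}\,\E|N_\ell Q^r|^2\ll_\kappa e^W\nu^{O_\kappa(1)}\kappa^{-\theta\nu/10}.$$
Now choose $\kappa^{\theta/10}=e^{C+1}$.
\end{proof}

\begin{prop}\label{transfer}
Assume RH. In the setting \eqref{setting}, let $\gamma_j$ be random variables with $|\gamma_j-t_j|\le1/\log T$. Then
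$$\E\prod_j|\zeta(\h+i\gamma_j)|^{2k_j}\ll e^W.$$
\end{prop}
\begin{proof}
Let $\ell\ge\ell_0$ be least such that no $\nu\ge\ell$ is bad. By Lemma \ref{local} and \eqref{good}, the product is at most $e^{C_1\ell}|N_\ell|^2$ for a constant $C_1$. Either $\ell=\ell_0$, or $\ell-1$ is bad. Sum over the values of $\ell$, using Lemma \ref{tail} with $C=C_1+1$.
\end{proof}

It remains to cut the curve into arcs on which any two points either move together or separate quickly.

\begin{lemma}\label{cut}
Suppose \eqref{hyp} holds. Then $I$ is covered by intervals $J\subset I$ of length at least $1$, with almost every point in at most two of them, which have the following property. If $t$ is uniform on $J$, there are an admissible $\phi=\phi(t)$ and data as in \eqref{setting} such that $|\gamma_j(t)-t_j|\le1/\log T$ and
$$e^W\asymp\frac1{|J|}\int_J\mathcal Z(t)\,dt.$$
All constants depend only on ${\bf k},\eta,D$.
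\end{lemma}
\begin{proof}
Let $\theta_0=\eta/(4m^2D)$. Take $t_0\in I$ and $h=T^{3a\theta_0}$, where $1\le a\le m^2$ is an integer. Let $J=\{t_0\pm hu:0\le u\le1\}$, with the sign pointing towards the midpoint of $I$. Then $J\subset I$. Let $g_j(u)$ be the Taylor polynomial of degree $D-1$ of $\gamma_j(t_0\pm hu)$. Its error is at most $h^DT^{-\eta}\le T^{-\theta_0}$.

Increasing $a$ by $1$ multiplies $\|g_j-g_{j'}\|$ by at least $T^{3\theta_0}$. So for each pair, this norm lies in $(T^{-\theta_0},T^{\theta_0})$ for at most one $a$. Choose $a$ for which this happens for no pair. Starting from each end of $I$, lay such intervals end to end until the midpoint is reached. This gives the covering.

On a given $J$, the relation $\|g_j-g_{j'}\|\le T^{-\theta_0}$ is an equivalence relation, by the choice of $a$. Let $\phi_1,\dots,\phi_d$ be representatives of the classes, and put $\alpha_j=g_j(0)-\phi_{c(j)}(0)$. Then $\gamma_j=t_j+O(T^{-\theta_0})$. The linear coefficients of the $\phi_c$ have the same sign and size at least $h$, and $\|\phi_c-\phi_{c'}\|\ge T^{\theta_0}$ for $c\ne c'$. Hence $\phi$ is admissible by Lemma \ref{arcs}.

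Since $(\log Z)'\ll\log T$, \eqref{W} gives
$$\mathcal Z(t)\asymp e^W\prod_{c(j)\ne c(j')}Z(t_j-t_{j'})^{k_jk_{j'}}.$$
We must show that the last product has mean $\asymp1$. Each $g=t_j-t_{j'}$ in it is a polynomial in $u$ with $\|g\|\ge T^{\theta_0}$. The Dirichlet series of $\log\zeta$ and \eqref{vdc} give $\E\log Z(g)=o(1)$, so the lower bound follows from Jensen's inequality.

For the upper bound, by H\"older's inequality it suffices to bound $\E Z(g)^{2b}$ for a fixed integer $b\ge1$. Let $\sigma=1+1/\log T$, and expand $|\zeta(\sigma+ig)^b|^2$ as a sum over pairs $n,n'$. By \eqref{vdc}, the pairs with $|\log(n/n')|\ge T^{-\theta_0/2}$ contribute $O(T^{-\theta_0/(2D)}(\log T)^{2b})$. The others contribute
$$\ll\sum_nd_b(n)^2n^{-2\sigma}(1+nT^{-\theta_0/2})\ll1,$$
where $d_b$ is the $b$-fold divisor function.
\end{proof}

By Proposition \ref{transfer} and Lemma \ref{cut}, $\int_JF\ll\int_J\mathcal Z$ for each $J$. Summing over $J$ proves Theorem \ref{upper}.

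\section{Proof of Theorem \ref{lower}}
As in \cite{HS,Cu2}, we compare $\zeta$ with a short Euler product. Leaving out the primes up to $z$ makes the off-diagonal terms small.

\begin{lemma}\label{mass}
In the setting \eqref{setting}, the constants $z$ and $\ell\ge\ell_0$ can be chosen so that the event $\mathcal G$ that no $\nu\ge\ell$ is bad satisfies $\E[|N_\ell|^2\mathbf 1_{\mathcal G}]\gg e^W$.
\end{lemma}
\begin{proof}
Let $P=\sum_{\nu\ge\ell}P_\nu$ and $W'=\sum_c\sum_{z<p\le y_\ell}|a_c(p)|^2$. Until $z$ is fixed, implied constants are independent of $z$ and $\ell$. Keeping only squarefree indices, we have
$$\|e^P\|_2^2\ge\prod_c\prod_{z<p\le y_\ell}(1+|a_c(p)|^2)\gg e^{W'}.$$
Every term of $e^P-N_\ell$ contains some $P_\nu^a$ with $a>10\nu$, so
$$e^P-N_\ell\prec\sum_{\nu\ge\ell}e^{-10\nu}\exp\big(\widetilde P+(e-1)\widetilde P_\nu\big).$$
Since $\sum_{y_{\nu+1}<p\le y_\nu}1/p\ll1$, Lemma \ref{mv} gives $\|e^P-N_\ell\|_2\ll e^{-10\ell}e^{W'/2}$. Thus $\|N_\ell\|_2^2\gg e^{W'}$ for all large $\ell$. The same lemma gives $\E|N_\ell|^2=\|N_\ell\|_2^2+O(z^{-1/20}e^{W'})$. Fix $z$ so large that the error is at most half the main term. Then, for all large $\ell$,
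$$\E|N_\ell|^2\gg e^{W'}\gg e^W\ell^{-O(1)}.$$
By Lemma \ref{tail}, the complement of $\mathcal G$ contributes $O(e^{W-\ell})$. Now fix $\ell$ sufficiently large.
\end{proof}

Let $J$ be an interval from Lemma \ref{cut}, and regard $\mathcal G$ as a subset of $J$. Put $x=x_\ell$ and $\delta=1/\log x=\ell/\log T$. For $t\in\mathcal G$ let
$$U(t)=\{t'\in J:|t'-t|\le\eta\delta/2\},$$
an interval of length $\asymp\delta$. Because $\gamma_j'\le1/\eta$, the function $\gamma_j$ maps $U(t)$ into $[t_j-\delta,t_j+\delta]$, where $t_j=t_j(t)$. Because $\gamma_j'\ge1$, Lemma \ref{local} and \eqref{good} then give
$$\int_{U(t)}\Big|\log|\zeta(\h+i\gamma_j(t'))|-\re S_x(t_j)\Big|\,dt'\ll\delta.$$
By Jensen's inequality and \eqref{good},
$$\frac1\delta\int_{U(t)}F(t')\,dt'\gg\exp\Big(2\re\sum_jk_jS_x(t_j)\Big)\gg|N_\ell(t)|^2.$$
Integrate over $t\in\mathcal G$ and interchange the integrals. Lemmas \ref{mass} and \ref{cut} give $\int_JF\gg|J|e^W\gg\int_J\mathcal Z$. The intervals $J$ cover $I$ with bounded overlap, so Theorem \ref{lower} follows.

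\section{Proof of Theorem \ref{discrete}}
Let $D\ge2$ bound the degrees of the $f_j$, and write $e(x)=e^{2\pi ix}$. We use two standard facts about a real polynomial $g$ of degree at most $D$ with $g(0)=0$.
\begin{itemize}
\item (Weyl; see \cite[Proposition 4.3]{GT2}.) If $0<\beta<\h$ and $|\sum_{n\le N}e(g(n))|\ge\beta N$, there is a positive integer $q\le\beta^{-O_D(1)}$ such that, for each $a$, the coefficient of $n^a$ in $qg$ is within $\beta^{-O_D(1)}N^{-a}$ of an integer.
\item (Hua; see \cite[Theorem 7.1]{Va}.) If the coefficients of $g$ are rational with least common denominator $q$, then $e(g(n))$ has mean $O_{D,\epsilon}(q^{-1/D+\epsilon})$.
\end{itemize}

We majorize the primes by Selberg's sieve, in the Fourier form used in \cite{GT1}. Let $Y=T^{\theta_1}$, with $\theta_1>0$ small in terms of $D$. Let $c_b(n)$ be Ramanujan's sum, and put
$$\lambda(n)=\sum_{b\le Y}\frac{\mu(b)}{\varphi(b)}c_b(n),\qquad G_Y=\sum_{b\le Y}\frac{\mu(b)^2}{\varphi(b)}\ge\log Y.$$
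Let $w$ be either the constant $1$ or the function $\lambda^2/G_Y$. In the second case $w(p)=G_Y\gg\log T$ for primes $p>Y$. In both cases $w$ is nonnegative with mean $1$. It is a combination of characters $e(\psi n)$, with $\psi$ rational of denominator at most $Y^2$, whose coefficients have absolute sum at most $Y^2$. In particular $\sum_{T<n\le2T}w(n)\sim T$.

\begin{lemma}\label{inverse}
Let $g$ be as above and $1/Y\le\beta\le\h$. If $|\sum_{T<n\le2T}w(n)e(g(n))|\ge\beta T$, then the coefficients of $g$ are within $T^{-1/2}$ of rationals with a common denominator $q\ll\beta^{-2D}$.
\end{lemma}
\begin{proof}
For some frequency $\psi$ of $w$, the sum of $e(g(n)+\psi n)$ over $T<n\le 2T$ has size at least $TY^{-3}$. By Weyl's estimate $g=g_1+g_2$, where $g_1$ has rational coefficients with least common denominator $q\le Y^{O(1)}$, the coefficient of $n^a$ in $g_2$ has size at most $Y^{O(1)}T^{-a}$, and $g_1(0)=0$.

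Let $\mathfrak m$ be the mean of the periodic function $w(n)e(g_1(n))$. Expanding in characters, we see that $w(n)e(g_1(n))-\mathfrak m$ has sum $O(Y^{O(1)})$ over any interval. Partial summation gives $\beta T\le(T+1)|\mathfrak m|+Y^{O(1)}$. For small $\theta_1$ it follows that $|\mathfrak m|\gg\beta$, and that the coefficients of $g_2$ are at most $T^{-1/2}$ in size. It remains to show that $\mathfrak m\ll q^{-1/(2D)}$.

We can write $\lambda(n)=\sum_{f\mid q}\mu(f)\varphi(f)^{-1}c_f(n)\lambda_f(n)$, where $\lambda_f$ has period coprime to $q$ and mean square at most $G_Y$. So the mean of $w$ on the class $a\bmod q$ is $O(q^\epsilon)$ and depends only on $\gcd(a,q)$. This is also true for $w=1$. By M\"obius inversion,
$$\mathfrak m\ll q^{-1+\epsilon}\max_{f\mid q}\Big|\sum_{b\bmod q/f}e(g_1(fb))\Big|.$$
The least common denominator of the polynomial $g_1(fb)$ divides $q/f$ and is at least $q/f^D$. Hua's estimate bounds the last sum by $O(q^{1-1/D+\epsilon})$, as required.
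\end{proof}

Let $\phi_1,\dots,\phi_d$ be the distinct polynomials among the $f_j$. Choose $n\in(T,2T]$ with probability proportional to $w(n)$. Let the forms $L_a(x)$ be the coefficients of $\frac1{2\pi}\sum_cx_c\phi_c$. The $\phi_c$ are distinct and have positive leading coefficients, so no short vector annihilates all the $L_a$. Also $L_a(\log\rr)\ll\log X$ when $H(\rr)\le X$.

Take $B$ large and then $\theta$ small. For $X\le T^\theta$, Lemma \ref{inverse} with $\beta=1/(2X)$ shows that every $\rr$ with $H(\rr)\le X$ and $|\E\,\rr^{-i\phi(n)}|\ge1/X$ is resonant. Hence $\phi(n)$ is admissible. Proposition \ref{transfer} and \eqref{W}, applied with each choice of $w$, prove Theorem \ref{discrete}.

\section{Appendix}
\subsection{} We show that rational points very near a hyperplane, in logarithmic coordinates, satisfy a bounded relation.

Let $\mathbf G=\mathbb C^a\times(\mathbb C^\times)^s$, with $a\in\{0,1\}$, $s\ge1$ and $n=a+s$. For a finite set $\Sigma\subset\mathbf G$ containing the identity, let $\Sigma[n]$ be the set of products of $n$ elements of $\Sigma$. We use Philippon's zero estimate in the following form \cite{Ph}, \cite[Theorem 5.1]{Wa}.

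\emph{Suppose that a nonzero polynomial of degree at most $D_0$ in each variable vanishes on $\Sigma[n]$. Then there is a connected algebraic subgroup $\mathbf G^*\ne\mathbf G$ such that $\Sigma$ meets $O_{n,D_0}(1)$ cosets of $\mathbf G^*$, and such that some nonzero polynomial of degree at most $D_0$ in each variable vanishes on $\mathbf G^*$.}

\begin{lemma}\label{det}
Given $n$ and $\delta,B'>0$, there are $C$ and $D_0$ such that the following holds for large $X$. Let $\Sigma$ be a finite set of points $(y,\mathbf z)\in\Q^a\times\Q_{>0}^s$ containing the identity, with all denominators at most $X^{B'}$. Suppose that all the vectors $(y,\log\mathbf z)$ have norm at most $B'X^{-\delta}$ and lie within $B'X^{-C}$ of one hyperplane through $0$. Then either $a=1$ and $y$ takes $O(1)$ values on $\Sigma$, or there is a nonzero $u\in\Z^s$ with $\|u\|_\infty\le D_0$ such that $\mathbf z^u=\prod_l z_l^{u_l}$ takes $O(1)$ values on $\Sigma$. No constant depends on the hyperplane.
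\end{lemma}
\begin{proof}
Let $M=(D_0+1)^n$. Suppose that no nonzero polynomial of degree at most $D_0$ in each variable vanishes on $\Sigma[n]$. Then the $M$ monomials, evaluated at $M$ suitable points of $\Sigma[n]$, have a nonzero determinant $\Delta$. Clearing denominators gives
$$|\Delta|\ge X^{-n^2B'D_0M}.$$

The monomials are entire functions of $(y,\log\mathbf z)$. Projecting the points orthogonally to the hyperplane changes $\Delta$ by $O(X^{-C})$. If $n=1$, the new determinant is $0$. If $n\ge2$, expand its entries in Taylor series in $n-1$ orthonormal coordinates on the hyperplane. Put $g=\lfloor(M/2)^{1/(n-1)}\rfloor$. At most $M/2$ monomials in these coordinates have degree less than $g$, so the degrees of any $M$ distinct ones add up to at least $Mg/2$. By the Cauchy--Binet formula,
$$\Delta\ll X^{-C}+X^{-\delta Mg/2}.$$
Since $g/D_0\to\infty$ as $D_0\to\infty$, we can choose $D_0$ and then $C$ so that the two bounds contradict each other for large $X$.

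The zero estimate therefore applies. The group $\mathbf G^*$ is the product of a subspace of $\mathbb C^a$ and a subtorus. If $a=1$ and the subspace is $0$, then $y$ is constant on cosets. Otherwise a nonzero polynomial in $\mathbf z$ alone, of degree at most $D_0$ in each variable, vanishes on the subtorus. Distinct characters are linearly independent, so two of its monomials agree there. Their quotient $\mathbf z^u$ is constant on cosets of $\mathbf G^*$.
\end{proof}

\subsection{} We now prove Proposition \ref{count}. We may assume that $X$ is large. For a subgroup $\mathcal L\subset\Z^d$, let $\Gamma(\mathcal L)$ be the group of all $\rr$ with $v_p(\rr)\in\mathcal L$ for every $p$. We prove the following claim by induction on the rank of $\mathcal L$. The proposition is the case $\mathcal L=\Z^d$.

\emph{If $C$ is large in terms of $\mathcal L,B,\epsilon$, then any set $\mathcal R$ of resonant vectors lying in one coset of $\Gamma(\mathcal L)$ has $O_{\mathcal L,B,\epsilon}(X^{1/3+\epsilon})$ elements.}

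\medskip\noindent{\bf Case 1:} $\mathcal L$ contains no short vector.

This includes rank $0$. Let $\rr_0\in\mathcal R$ and $\sigma=1/3+\epsilon/2$. By Rankin's trick,
$$|\mathcal R|\le X^\sigma\prod_p\ \sum_{v\in v_p(\rr_0)+\mathcal L}p^{-\sigma\|v\|_1}.$$
The factor at $p$ is $1+O(p^{-3\sigma})$ if $p\nmid H(\rr_0)$, and is $O(1)$ otherwise. As $H(\rr_0)\le X$, the product is $O(X^{\epsilon/2})$.

\medskip\noindent{\bf Case 2:} $\mathcal L$ contains a short vector $v$.

Choose one of the forms, $L$ say, with $|L(v)|\ge1/B$. Fix a basis $b_1,\dots,b_s$ of $\mathcal L$. The form $L'(x)=L(\sum_l x_lb_l)$ on $\R^s$ then has norm $\gg1$. For each $\rr\in\mathcal R$, fix a rational approximation $y(\rr)$ to $L(\log\rr)$ as in the definition of resonance.

The points $(y(\rr),\log\rr)$ have size $O(\log X)$. Put $\delta=\epsilon/(2d+4)$, and divide $\mathcal R$ into $O(X^{\epsilon/2})$ parts, in each of which these points lie in a cube of side $X^{-\delta}$.

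Take one part and an element $\rr_0$ of it. For $\rr$ in this part, express every $v_p(\rr/\rr_0)$ in the basis $(b_l)$. This gives $\mathbf z(\rr)\in\Q_{>0}^s$ with
$$\log\rr-\log\rr_0=\sum_l(\log z_l)\,b_l,\qquad H(\mathbf z)\le X^{O(1)}.$$
Put $y=y(\rr)-y(\rr_0)$, which has denominator at most $X^{2B}$. The vector $(y,\log\mathbf z)$ has norm $O(X^{-\delta})$, and $|y-L'(\log\mathbf z)|\le2X^{-C}$. So Lemma \ref{det} applies with $a=1$, and either some $\mathbf z^u$ or $y$ takes $O(1)$ values.

In the second event, subdivide the part according to the value of $y$, and choose a new $\rr_0$ in each piece. Now $|L'(\log\mathbf z)|\le2X^{-C}$. Since $L'$ has norm $\gg1$, Lemma \ref{det} applies with $a=0$.

In either event the part splits into $O(1)$ sets, on each of which $\mathbf z^u$ is constant for some nonzero $u=O(1)$. Such a set lies in one coset of $\Gamma(\mathcal L')$, where
$$\mathcal L'=\Big\{\sum_l x_lb_l:\ x\in\Z^s,\ \sum_l u_lx_l=0\Big\}$$
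has rank $s-1$. Only $O(1)$ groups $\mathcal L'$ can occur. For large $C$, the induction hypothesis with $\epsilon/2$ bounds each set by $O(X^{1/3+\epsilon/2})$. Summing over the parts proves the claim, and with it Proposition \ref{count}.

\end{document}
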